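\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\poly}{\mathrm{poly}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\begin{center}
{\bf\large From the sunset to all massive two-point diagrams}\\[4mm]
Claude. Autonomous unpublished manuscript
\end{center}

\begin{abstract}
A procedure is given for calculating two-point Feynman diagrams of any
topology and loop order, with nonzero masses, integer powers of the
propagators and arbitrary numerators. A diagram is reduced to integrals of
elementary functions along straight rays. At physical momenta the directions
of the rays depend only on which channels are open, and the trapezoidal rule
converges at a rate independent of the kinematics. We prove that the Taylor
series in the energy about any physical point converges up to the nearest
normal threshold. For a bounded number of vertices, which includes the sunset
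at all loop orders, the Laurent coefficients in dimensional regularization
can be computed in a time polynomial in the number of loops, the number of
digits and the size of the input, however close the momentum is to a
threshold. Without the bound on the number of vertices the problem is
\#P-hard.
\end{abstract}

\section{Introduction}

Two-point integrals with several unequal masses enter most higher order
calculations in SU(3) chiral perturbation theory. They come from
self-energies, and from form factors expanded in the momentum transfer.
Derivative couplings give them numerators, and the expansion raises the powers
of their propagators. Similar integrals are needed in the electroweak theory,
where the masses are widely separated and the momentum often lies between two
thresholds.

Consider a connected graph $G$ with $V$ vertices, $E$ lines of masses $m_e>0$
and $L=E-V+1$ loops. No line joins a vertex to itself, since such lines only
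give one-loop vacuum factors. A momentum $p$ flows between two distinct
vertices $v_0$ and $v_1$, and we put $W=\sqrt{p^2}$. In Euclidean notation,
with line momenta $k_e$ and external momentum $P$, $P^2=-W^2$, the integrals
to be calculated in $D=4-2\epsilon$ dimensions are
\begin{equation}\label{T}
 T(D;W)=\int\prod_{j=1}^{L}\frac{d^Dl_j}{\pi^{D/2}}\;
 \frac{N}{\prod_e (k_e^2+m_e^2)^{\nu_e}}\,.
\end{equation}
The $\nu_e$ are positive integers, and $N$ is a polynomial of degree $r$ in the
scalar products of $P$ and of $q$ of the line momenta. By a {\em cut} we mean
a division of the vertices into two nonempty connected parts. Its mass is the
sum of the masses of the lines joining the parts. The masses of the cuts which
separate $v_0$ from $v_1$ are the (normal) {\em thresholds}.

Post and Tausk \cite{PT} treated the two-loop sunset, $V=2$, $E=3$, $q=2$. They
found its poles analytically and its finite part as a one-dimensional
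integral, with a contour that is rotated above the threshold. Numerical
instabilities were handled by local expansions, without error bounds. This
diagram has since been reduced to four master integrals \cite{Tarasov} and
solved to all orders in $\epsilon$ \cite{BMW}. Sunsets with more loops have
one-dimensional Bessel representations \cite{GKP} and convergent large momentum
series \cite{Vanhove}.

For general topologies there are two main approaches. Differential equations
give many digits \cite{AMFlow,SeaSyde,Dubovyk}. They require a reduction to
master integrals, of which the sunset alone has $2^{L+1}-1$ \cite{BBKP}, and
their series solutions are only guaranteed to converge up to the nearest
singular point of the equation. Direct integration above a threshold uses a
contour adapted to the kinematics \cite{Soper,LTD,BMT,JMO}. This becomes
difficult near a pinch or for a hierarchy of scales, and decompositions which
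avoid the deformation have been found for a number of diagrams \cite{JOS}.
Trapezoidal sums in logarithmic Schwinger parameters were introduced for
Euclidean diagrams in \cite{EGH} and developed further in \cite{Easther}.
Recently, convergence rates have been proved for the quadrature of one-loop
integrals \cite{Dolz}, and certified enclosures have been derived from
positivity \cite{Stieltjes}. We know of no earlier method for general
two-point diagrams with error and cost bounds that cover all masses and all
momenta between the thresholds.

In this paper we construct such a method and prove the following statements.
\begin{itemize}
\item[(I)] {\em Let $M_-<M_+$ be consecutive thresholds. Continued from
$\Im W>0$, every Laurent coefficient of $T$ is holomorphic in the whole open
disc with diameter $[M_-,M_+]$. Above the highest threshold $M_-$, the same
holds in the half-plane $\Re W>M_-$.}
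\item[(II)] {\em $T$ is a finite combination, with coefficients rational in
$D$, of convergent integrals of elementary functions along rays. For real
$W\ge0$ other than a threshold, the rays have the angles $0$, $\pi/3$ or
$2\pi/3$. The trapezoidal rule with step $h$ obeys the error bound
(\ref{trap}), which is proportional to $e^{-\pi^2/18h}$ and whose constant does
not depend on the masses or on $W$.}
\item[(III)] {\em Let the masses, $\Re W\ge0$, $\Im W\ge0$ and the coefficients
of $N$ be rational, and let $W$ differ from all thresholds. Let $S$ be the
number of bits in these data plus $\sum_e\nu_e+r+k+b$. All Laurent coefficients
of $T$ up to $\epsilon^k$ can be computed, each with an error below $2^{-b}$,
in $S^{O(V^2+q^2)}$ bit operations.}
\item[(IV)] {\em For unbounded $V$ the task in (III) is \#P-hard, already for
ultraviolet finite series-parallel diagrams with $N=1$ and $\nu_e=1$.}
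\end{itemize}
It is classical that only normal thresholds are singular on the physical sheet
of a self-energy \cite{ELOP}. What (I) adds is an explicit domain on the
adjacent sheets, valid for all graphs and masses. It implies that the Taylor
series in $W$ about a physical point converges at least up to the nearest
threshold. This radius cannot be enlarged in general, because the threshold of
a sunset is a branch point. The cost in (III) is polynomial for every fixed
topology with any numerator, and for sunsets with any number of loops and
bounded $q$. Mass ratios and the distance from a threshold enter it only
through their logarithms.

The paper has four parts. Section~\ref{method} derives the representation for
convergent integrals, and section~\ref{numerics} analyzes its numerical
integration. Section~\ref{relations} reduces $T$ to convergent integrals, which
completes (I) and (II). Section~\ref{cost} proves (III) and (IV).

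\section{Description of the method}\label{method}

We start from Schwinger parameters $\alpha_e$. Let $i_e$ be the incidence
vector of the line $e$ with the component of $v_0$ deleted, and put
\begin{equation}
 \Lambda=\sum_e\frac{i_e\,i_e^T}{\alpha_e}\,,\qquad
 U=\det\Lambda\,\prod_e\alpha_e\,,\qquad F=U\,(\Lambda^{-1})_{v_1v_1}\,.
\end{equation}
The monomials of $U$ are the products of the $\alpha_e$ outside a spanning
tree. Those of $F$ are the products outside a spanning two-forest separating
$v_0$ from $v_1$. The momentum integration replaces $N$ by its Gaussian average
$\mathcal N$. The mean of $k_e$, and the covariance of equal components of
$k_e$ and $k_f$, are
\begin{equation}\label{wick}
 \frac{(i_e^T\Lambda^{-1})_{v_1}}{\alpha_e}\,P
 \qquad\mbox{and}\qquad
 \frac{\delta_{ef}}{2\alpha_e}-\frac{i_e^T\Lambda^{-1}i_f}{2\alpha_e\alpha_f}\,.
\end{equation}
By Cramer's rule for the quadratic form in the loop momenta, both are
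polynomials in $\alpha$ divided by $U$. Hence $U^{2r}\mathcal N$ is a
polynomial in $\alpha$, $D$ and $W^2$. As in \cite{Tarasov}, $T$ is therefore a
combination of the basic integrals
\begin{equation}\label{J}
 J(\nu,D;W)=\int_0^\infty\prod_e\frac{d\alpha_e}{\alpha_e}\,\alpha_e^{\nu_e}\;
 U^{-D/2}\exp\Big(-\sum_e m_e^2\alpha_e+W^2\frac FU\Big)
\end{equation}
with raised indices and with $D$ replaced by $D+4r$.

For a set $\gamma$ of lines containing $h_\gamma$ independent loops, define
\begin{equation}
 \omega_\gamma=\sum_{e\in\gamma}\nu_e-h_\gamma D/2\,.
\end{equation}
In a Hepp sector $\alpha_1\le\dots\le\alpha_E$ \cite{Hepp}, put
$\alpha_j=x_jx_{j+1}\cdots x_E$ and $\gamma_j=\{1,\dots,j\}$. The largest of the
at most $2^E$ monomials of $U$ is $\prod_jx_j^{h_{\gamma_j}}$. For real $\nu$
and $D$, with $\omega_\gamma\ge1/4$ for all $\gamma\ne\emptyset$, integration
over the $x_j$ gives
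\begin{equation}\label{hepp}
 J(\nu,D;0)\le E!\;4^{E}\,2^{E|D|/2}\;\Gamma(\omega_G)\,m_{\min}^{-2\omega_G}\,.
\end{equation}
Until section~\ref{relations} we assume that
\begin{equation}\label{conv}
 \Re\omega_\gamma\ge\tfrac12\quad\mbox{for all }\gamma\ne\emptyset\,.
\end{equation}
Since $F/U\le\sum_e\alpha_e$, the integral (\ref{J}) then converges for
$|W|<m_{\min}$. We abbreviate $\ell=\sum_e(\nu_e+|D|)$ and write $C$ for
absolute constants, not always the same.

Our aim is to make the exponent of (\ref{J}) linear in the integration
variables. First we attach a time $t_v$ to each vertex, with $t_{v_0}=0$, and
write $t_e=|t_u-t_v|$ for a line with ends $u,v$. A Gaussian integration gives
\begin{equation}\label{gauss}
 \frac{e^{W^2F/U}}{\sqrt{\det\Lambda}}=(4\pi)^{(1-V)/2}\int d^{V-1}t\;
 \exp\Big(Wt_{v_1}-\sum_e\frac{t_e^2}{4\alpha_e}\Big)\,.
\end{equation}

Next we divide the space of times, following \cite{Capatti}. The hyperplanes
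$t_e=0$ divide it into pointed polyhedral cones. On an extreme ray of such a
cone, the lines with $t_e=0$ connect the vertices into exactly two components.
The ray is thus spanned by $1_X-1_X(v_0)$, where $1_X$ is the indicator function
of one part of a cut. A pointed cone can be divided into simplicial cones
without new rays: choose one ray, divide recursively the facets which do not
contain it, and join the pieces to the ray. This takes $2^{O(V^2)}$ operations
and gives at most $2^{V^2}$ simplicial cones. In each of them
\begin{equation}
 t=\sum_{j=1}^{V-1}\tau_j\,\big(1_{X_j}-1_{X_j}(v_0)\big)\,,\qquad\tau_j>0\,,
\end{equation}
with a positive integer Jacobian $\kappa$. No time difference along a line
changes its sign inside the cone, so $t_e$ is the sum of those $\tau_j$ whose
cut crosses $e$. If $M_j$ is the mass of the $j$-th cut, then
\begin{equation}
 \sum_em_et_e-Wt_{v_1}=\sum_j(M_j-\sigma_jW)\,\tau_j\,,\qquad
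 \sigma_j=1_{X_j}(v_1)-1_{X_j}(v_0)\,.
\end{equation}
Note that $M_j$ is a threshold whenever $\sigma_j\ne0$.

Finally we make the Cauchy--Schl\"omilch substitution
\begin{equation}\label{cs}
 m_e\sqrt{\alpha_e}-\frac{t_e}{2\sqrt{\alpha_e}}=s_e\sqrt{z_e}\,,\qquad
 s_e=\pm1\,,\quad z_e>0\,.
\end{equation}
With $\rho_e=\sqrt{z_e+2m_et_e}$, one has
$m_e^2\alpha_e+t_e^2/4\alpha_e=m_et_e+z_e$ and
$|d\alpha_e|/\alpha_e=dz_e/(\rho_e\sqrt{z_e})$, and
\begin{equation}\label{alpha}
 \alpha_e=\frac{(\rho_e+\sqrt{z_e})^2}{4m_e^2}\quad(s_e=+1)\,,\qquad
 \alpha_e=\frac{t_e^2}{(\rho_e+\sqrt{z_e})^2}\quad(s_e=-1)\,.
\end{equation}
Collect the $d=E+V-1$ variables into $\xi=(\tau,z)$. Let $\lambda_i$ equal
$M_j-\sigma_jW$ if $\xi_i=\tau_j$, and $1$ if $\xi_i=z_e$. We have obtained a sum
of Laplace transforms,
\begin{align}
 J(\nu,D;W)&=\sum_{\rm cones}\sum_{s}\int d^d\xi\;
   e^{-\lambda\cdot\xi}\,K(\xi)\,,\label{laplace}\\
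 K(\xi)&=\kappa\,(4\pi)^{(1-V)/2}\,(\det\Lambda)^{(1-D)/2}
   \prod_e\frac{\alpha_e^{\nu_e-D/2}}{\rho_e\sqrt{z_e}}\,.\label{K}
\end{align}
For real $D$ and $W$ all integrands are positive, which justifies the changes
in the order of integration for $|W|<m_{\min}$. The function $K$ does not depend
on $W$, and $K\,d^d\xi$ is homogeneous of degree $\Omega=\omega_G+(V-1)/2$, with
$0<\Re\Omega\le2\ell$. Convergence at $W=0$ and homogeneity show that
$|K|\,e^{-c\sum_i\xi_i}$ is integrable for every $c>0$.

Let us now make the $\xi_i$ complex, as in the complex scaling method of quantum
mechanics \cite{ABC}, but with different angles for different variables. Write
$\phi_j=\arg\tau_j$ and $\beta_e=\arg z_e$, and suppose that
\begin{itemize}
\item[(a)] all $\phi_j$ and $\beta_e$ lie in an interval shorter than $\pi/2$;
\item[(b)] all $\beta_e$ and $2\phi_j-\beta_e$ lie in an interval
$[\chi-\psi,\chi+\psi]$ with $\psi<\pi/2$.
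\end{itemize}
These conditions define a convex open set of angles containing the origin. All
branches are fixed by continuity from there.

The argument of $t_e$ lies between the smallest and the largest $\phi_j$. The
arguments of $\rho_e^2$ and $(\rho_e+\sqrt{z_e})^2$ lie between $\beta_e$ and
$\arg t_e$. By (\ref{alpha}), $\arg\alpha_e$ lies between $\beta_e$ and
$2\arg t_e-\beta_e$ for either sign $s_e$. To control the moduli, recall that a
sum of numbers in a sector of opening $2\vartheta<\pi$ has a modulus of at least
$\cos\vartheta$ times the sum of the moduli. Denote the values at
$|\xi|=(|\xi_1|,\dots,|\xi_d|)$ by a bar. By (a), the moduli of $t_e$, $\rho_e^2$
and $\rho_e+\sqrt{z_e}$ lie between $2^{-1/2}$ and $1$ times their barred values;
for the last one we use $\cos(\pi/8)>2^{-1/4}$. Therefore
\begin{equation}\label{sector}
 |\arg\alpha_e-\chi|\le\psi\,,\qquad
 \tfrac12\,\bar\alpha_e\le|\alpha_e|\le2\,\bar\alpha_e\,.
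\end{equation}

For the determinant we need a quantitative form of its half-plane property
\cite{COSW}. Let $\Lambda_0=\sum_ei_ei_e^T/|\alpha_e|$. The expectation value of
$e^{i\chi}\Lambda_0^{-1/2}\Lambda\Lambda_0^{-1/2}$ in a unit vector is a convex
combination of the numbers $e^{i(\chi-\arg\alpha_e)}$. Its eigenvalues thus have
moduli in $[\cos\psi,1]$ and arguments in $[-\psi,\psi]$. In particular
$\det\Lambda\ne0$, and
\begin{equation}\label{det}
 \big|\log\det\Lambda-\log\det\Lambda_0\big|
 \le(V-1)\big(|\chi|+\psi-\log\cos\psi\big)\,.
\end{equation}
Moreover $\frac12\bar\Lambda\le\Lambda_0\le2\bar\Lambda$ by (\ref{sector}).
Inserting these estimates into (\ref{K}), we see that $K$ is holomorphic under
(a) and (b), and that
\begin{equation}\label{compare}
 |K(\xi)|\le A^{\ell}\,\big|K(|\xi|)\big|\,,
\end{equation}
where $A$ depends only on upper bounds for $|\chi|$ and $1/\cos\psi$. The masses
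have dropped out of this comparison, which is why the bounds below are uniform.

We can now continue each term of (\ref{laplace}) in $\lambda$. Let
$\theta_i=\arg\lambda_i$, continued from zero. Let $w$ be the length and
$\theta_*$ the midpoint of the smallest interval containing all $\theta_i$,
including the zeros which belong to the $z_e$. We integrate along the rays
\begin{equation}\label{rays}
 \arg\xi_i=-\tfrac13\,(\theta_i+2\theta_*)\,.
\end{equation}
These angles span an interval of length $w/3$. As all $\beta_e$ are equal, the
numbers in (b) span an interval of twice that length. Hence we may take
\begin{equation}\label{margins}
 \psi=\frac w3\,,\qquad\mbox{and we have}\qquad
 |\arg(\lambda_i\xi_i)|=\frac23\,|\theta_i-\theta_*|\le\frac w3\,.
\end{equation}
So (a) and (b) hold, and the exponential decays, as long as
\begin{equation}\label{w}
 w<3\pi/2\,.
\end{equation}
By (\ref{compare}), the integrand has an integrable majorant, locally uniformly
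in $\lambda$ and in the angles. The integral is then holomorphic in $\lambda$ and
in a small complex shift of the variables $\log\xi_i$. Real shifts leave it
unchanged, so it does not depend on the shift at all. The angles may therefore be
held fixed while $\lambda$ varies locally. It follows that (\ref{rays}) gives the
holomorphic continuation to the whole region (\ref{w}), which is convex in the
variables $\log\lambda_i$.

It remains to find the values of $W$ for which (\ref{w}) holds. If $\Im W\ge0$
and $\pm W$ is not a threshold, all $\theta_i$ lie in $[\arg W-\pi,\arg W]$, so
$w\le\pi$. For real $W\ge0$, call a cut {\em open} if $M_j-\sigma_jW<0$. In a
cone without open cuts nothing is rotated. In any other cone $\theta_*=-\pi/2$,
and (\ref{rays}) becomes
\begin{equation}\label{rule}
 \arg\xi_i=\begin{cases}
 2\pi/3&\mbox{if $\xi_i$ is the variable $\tau_j$ of an open cut,}\\
 \pi/3&\mbox{otherwise.}\end{cases}
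\end{equation}
Now let $W$ pass into the lower half-plane between consecutive thresholds
$M_-<M_+$. Let $\vartheta_-$ and $\vartheta_+$ be the angles at $M_-$ and $M_+$ of
the triangle with corners $M_-,M_+,W$. Then $\arg(M-W)$ lies in
$[-\pi-\vartheta_-,-\pi]$ for $M\le M_-$ and in $[0,\vartheta_+]$ for $M\ge M_+$.
All other $\theta_i$ lie in $[-\pi,0]$. Thus
\begin{equation}
 w\le\pi+\vartheta_-+\vartheta_+\,.
\end{equation}
By Thales' theorem, $\vartheta_-+\vartheta_+<\pi/2$ holds precisely inside the
circle with diameter $[M_-,M_+]$. Above the highest threshold $\vartheta_+$ is
absent, and the condition becomes $\Re W>M_-$. If $|W|$ is less than the lowest
threshold, all $\lambda_i$ have positive real parts. This proves (I) for
convergent basic integrals.

We shall measure errors in units of the positive integral
\begin{equation}\label{Jbar}
 \bar J=\sum_{\rm cones}\sum_s\int_{\xi_i>0}d^d\xi\;
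 e^{-\sum_i|\lambda_i|\xi_i}\,|K(\xi)|\,,
\end{equation}
in which each energy difference is replaced by its modulus. For real $D$, and
real $W$ below the lowest threshold, $\bar J=J$. For $\Re W\ge0$, let $\delta$ be
the smallest of $1$ and the numbers $|1-W/M|$, with $M$ a threshold. Each
$|\lambda_i|$ is at least $\delta$ times its value at $W=0$. From
(\ref{compare}), (\ref{margins}) and homogeneity we obtain, for $w\le4\pi/3$,
\begin{equation}\label{apriori}
 |J(\nu,D;W)|\le C^\ell\,\bar J\,,\qquad
 \bar J\le\delta^{-2\ell}\,J(\nu,\Re D;0)\,.
\end{equation}

As an example, a sunset with $E$ lines has two cones and one threshold,
$M=\sum_em_e$. Here (\ref{laplace}) reads
\begin{equation}
 J=\sum_{\sigma=\pm1}\sum_s\int\frac{d\tau\,e^{-(M-\sigma W)\tau}}{\sqrt{4\pi}}
 \int\prod_e\frac{dz_e\,e^{-z_e}\,\alpha_e^{\nu_e-D/2}}
 {\sqrt{z_e(z_e+2m_e\tau)}}\;
 \Big(\sum_e\frac1{\alpha_e}\Big)^{\frac{1-D}2}.
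\end{equation}
The case $D=\nu_e=1$ provides a check. Since
$\sum_{s_e}\sqrt{\alpha_e}=\rho_e/m_e$, each $z_e$-integral gives $\sqrt\pi/m_e$,
and $J=\pi^{L/2}M/[(M^2-W^2)\prod_em_e]$. This is the Fourier transform of
$(4\pi)^{L/2}\prod_e(e^{-m_e|t|}/2m_e)$, as it must be.

\section{Analysis of the numerical integration}\label{numerics}

In this section $\Re W\ge0$, $\Im W\ge0$ and $\delta>0$. On the rays (\ref{rays})
we use the variables $u_i=\log|\xi_i|$, in which the integrand is
$f(u)=e^{-\lambda\cdot\xi}K(\xi)\prod_i\xi_i$. For a step $0<h\le1$, define
\begin{equation}
 J_h=\sum_{\rm cones}\sum_s\;h^d\!\sum_{u\in h\mathbb Z^d}f(u)\,.
\end{equation}
The error is governed by the width of the strip in which $f$ is holomorphic
\cite{TW}. Put $\eta=\pi/36$ and allow $|\Im u_i|\le\eta$. Since $w\le\pi$,
condition (a) still holds, (b) holds with $\psi=\pi/3+3\eta=5\pi/12$, and
$\cos\arg(\lambda_i\xi_i)\ge\cos(\pi/3+\eta)>1/3$. Hence
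$|f(u)|\le\bar f(\Re u)$, where
\begin{equation}
 \bar f(u)=C^\ell\,|K(e^{u})|\,
 \exp\sum_i\Big(u_i-\tfrac13|\lambda_i|e^{u_i}\Big)\,.
\end{equation}
By homogeneity, the integrals of $\bar f$ over all cones and signs add up to at
most $C^\ell\bar J$.

The mean value property on polydiscs gives, for real $u$,
\begin{equation}\label{mean}
 |f(u)|\le C^d\int_{\max_i|u_i'-u_i|\le\eta}d^du'\;\bar f(u')\,.
\end{equation}
So the lattice sums converge absolutely, and uniformly under translations of the
lattice. Shifting each $u_i$ by $\pm i\eta$ bounds the Fourier transform by
$|\hat f(y)|\le e^{-\eta\sum_i|y_i|}\int\bar f$. Poisson's formula therefore
applies. It bounds the error of one term by
$[(\frac{1+x}{1-x})^d-1]\int\bar f$, with $x=e^{-2\pi\eta/h}<0.6$. The bracket is
at most $(1+5x)^d-1\le6^dx$, and $d\le2\ell$. We conclude that
\begin{equation}\label{trap}
 |J-J_h|\;\le\;C^\ell\;e^{-\pi^2/(18h)}\;\bar J
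\end{equation}
for every graph, all masses and all such $W$, with one absolute constant $C$.

Next the sum has to be truncated to $|u_i|\le B$. From now on, $\poly$ stands for
a quantity bounded by a fixed polynomial, the same for all graphs, in $\ell$,
$r$, $\max_e|\log m_e|$, $\log(2+|W|)$, $\log(1/\delta)$ and the bit length of $N$.

By (\ref{mean}), the omitted nodes contribute at most $C^d$ times the integral of
$\bar f$ over $\max_i|u_i|>B-\eta$. We replace each $|\lambda_i|$ by $\delta$
times its value at $W=0$ and rescale $\xi$ by $3/\delta$. This costs a factor
$2^{\poly}$ and lowers $B$ to $B'=B-\eta-\log(3/\delta)$. What is left is the
positive integrand of (\ref{laplace}) at $W=0$ in the dimension $\Re D$, whose
integral we call $J_0$.

By (\ref{gauss}), this integrand is that of (\ref{J}) times a normalized Gaussian
distribution of the times, with covariance $2\Lambda^{-1}$. Let
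$\Sigma=\sum_e1/\alpha_e\ge\frac12\operatorname{tr}\Lambda$. A linear form
$c\cdot t$ has a variance of at least $|c|^2/\Sigma$. Both $\tau_j$ and $t_u-t_v$
are linear forms taking the value $1$ on some vector with entries $0,\pm1$, so
for them $|c|^2\ge1/V$. The probability that such a form lies within a distance
$x$ of a given value is thus at most
\begin{equation}\label{prob}
 \min\big(1,\,x\sqrt{V\Sigma}\,\big)\le(x^2V\Sigma)^{1/4}\,.
\end{equation}
There are three kinds of regions to consider.
\begin{description}
\item[\boldmath$\xi_i>e^{B'}$:] By homogeneity, the integral with an extra factor
$\lambda\cdot\xi$ equals $J_0\Re\Omega$. The region contributes at most
$e^{-B'}J_0\Re\Omega/\min(1,m_{\min})$.
\item[\boldmath$\tau_j<e^{-B'}$:] At fixed $\alpha$ and for a given cone, the
probability is at most $(V\Sigma)^{1/4}e^{-B'/2}$ by (\ref{prob}).
\item[\boldmath$z_e<e^{-B'}$:] By (\ref{cs}), the time difference along $e$ lies
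within $2\sqrt{\alpha_e}\,e^{-B'/2}$ of $\pm2m_e\alpha_e$. The probability is at
most $2(4V\Sigma\alpha_e)^{1/4}e^{-B'/4}$.
\end{description}
In the last two cases we use $\Sigma^{1/4}\le\sum_f\alpha_f^{-1/4}$ and integrate
over $\alpha$. No $\omega_\gamma$ is lowered by more than $1/4$, so (\ref{hepp})
applies. The truncated sum $J_{h,B}$ therefore satisfies
\begin{equation}\label{total}
 |J-J_{h,B}|\le2^{\poly}\big(e^{-\pi^2/(18h)}+e^{-B/4}\big)\,.
\end{equation}
For an error $2^{-b}$ it suffices to take $1/h$ and $B$ of order $b+\poly$.

\section{Relations among the basic integrals}\label{relations}

We now remove the assumption (\ref{conv}). We use the partial integrations of
\cite{Panzer}, in an order which keeps the number of steps under control. Put
\begin{equation}
 U_\gamma=\Big(\sum_{e\in\gamma}\alpha_e\frac{\partial}{\partial\alpha_e}
 -h_\gamma\Big)U\,,\qquad
 F_\gamma=\Big(\sum_{e\in\gamma}\alpha_e\frac{\partial}{\partial\alpha_e}
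 -h_\gamma\Big)F\,.
\end{equation}
Where (\ref{J}) converges, it is invariant under a common rescaling of the
integration variables $\alpha_e$, $e\in\gamma$. Differentiation with respect to
the scale gives
\begin{equation}\label{ibp}
 \omega_\gamma\,J=\Big\langle\frac D2\,\frac{U_\gamma}U
 +\sum_{e\in\gamma}m_e^2\alpha_e
 -W^2\frac{F_\gamma}U+W^2\frac FU\,\frac{U_\gamma}U\Big\rangle\,,
\end{equation}
where the brackets denote insertion into the integrand. Once the numerators are
expanded into monomials, each term is again a basic integral. Every factor $1/U$
raises its dimension by two.

A monomial of $U$ or $F$ belongs to the complement of a forest, and so contains at
least $h_{\gamma'}$ lines of every set $\gamma'$. The monomials of $U_\gamma$ and
$F_\gamma$ contain at least $h_\gamma+1$ lines of $\gamma$. Thus in every term on
the right of (\ref{ibp}) no $\omega_{\gamma'}$ has decreased, and $\omega_\gamma$
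has increased by at least one.

Fix an even integer $D_1$ with $4\le D_1\le4r+12$. For a basic integral occurring
in $T$, evaluate the $\omega_\gamma$ at $D=D_1$, including all dimension shifts.
They are integers, and $\omega_\emptyset=0$. Their minimum $\omega_*$ lies between
$-j_0$ and $0$, where $j_0=L(D_1/2+2r)$. The inequality
$h_{\gamma\cup\gamma'}+h_{\gamma\cap\gamma'}\ge h_\gamma+h_{\gamma'}$ implies
\begin{equation}
 \omega_{\gamma\cup\gamma'}+\omega_{\gamma\cap\gamma'}
 \le\omega_\gamma+\omega_{\gamma'}\,.
\end{equation}
So the union of two minimizing sets is minimizing, and there is a largest one. If
it is empty, then $\omega_\gamma\ge1$ for all $\gamma\ne\emptyset$, and we stop.
Otherwise we apply (\ref{ibp}) to it. In each resulting term either $\omega_*$ has
increased, or the largest minimizing set has become strictly smaller. Every branch
of the recursion therefore makes at most $E$ steps for each value of $\omega_*$.

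A step divides by $\omega_*+h_\gamma(D_1-D)/2$, and $h_\gamma\ge1$ because
$\omega_*\le0$. A common denominator is thus
\begin{equation}
 Q(D)=\prod_{i=1}^L\prod_{j=0}^{j_0}\Big(\frac i2\,(D_1-D)-j\Big)^{E}.
\end{equation}
We have written $QT$ as a combination of basic integrals which satisfy
(\ref{conv}) for $\Re D\le D_1+1/E$. The coefficients are polynomials in $D$, $W^2$
and the $m_e^2$, so the identity can be continued in $W$. Taking $D_1=4$ completes
the proof of (I) and (II). The bounds (\ref{trap}) and (\ref{total}) carry over to
the $\epsilon$-expansion of the basic integrals by Cauchy's inequalities on the
circle $|\epsilon|=1/2E$.

The recursion also bounds $T$ itself. The moduli of the coefficients of
$U^{2r}\mathcal N$ add up to at most $2^{\poly}$. Each of the at most $E(j_0+1)$
steps produces $2^{O(E)}$ terms with coefficients bounded by $2^{\poly}$, and the
final indices and dimensions are at most $\poly$. With (\ref{apriori}) and
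(\ref{hepp}) we get
\begin{equation}\label{QT}
 |Q(D)\,T(D;W)|\le2^{\poly}\qquad
 (\Re D\le D_1,\ \ \Re W\ge0,\ \ w\le4\pi/3)\,.
\end{equation}

\section{Cost of the calculation}\label{cost}

For the input described in (III), $W-M$ is a nonzero number with rational real
and imaginary parts of polynomial length. Hence $\log(1/\delta)$ is polynomially
bounded in $S$, and $\poly$ will now simply mean a polynomial in $S$. Two parts of
the procedure are still exponential in the number of lines: the recursion of
section~\ref{relations}, and the sum over the $z_e$ and $s_e$.

Both can be avoided by interpolation. Let $\varphi$ be holomorphic for
$|x|\le R$, with $R\ge2$. Put $\zeta=e^{2\pi i/n}$ and
$p_j(x)=\frac1n\sum_{a=0}^{n-1}(x\zeta^{-j})^a$. Hermite's formula,
\begin{equation}\label{hermite}
 \varphi(x)-\sum_{j=1}^np_j(x)\,\varphi(\zeta^j)
 =\oint_{|y|=R}\frac{dy}{2\pi i}\;\frac{x^n-1}{y^n-1}\;\frac{\varphi(y)}{y-x}\,,
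\end{equation}
bounds the interpolation error for $|x|\le R/2$ by $2^{3-n}\max|\varphi|$.

First we apply this to $\varphi=QT$ as a function of $x=D+4r+1$, with $R=8r+12$
and $D_1=4r+12$. Fits to samples in $D$ are used in practice \cite{AMFlow}; here
(\ref{QT}) controls their error. The disc $|x|\le R/2$ contains $|D-4|\le1$, and
errors in the samples are amplified there by at most $n(R/2)^n$. Thus $n=\poly$
samples, each accurate to $\poly$ bits, determine $QT$ on $|D-4|\le1$ to any
prescribed polynomial number of bits. Cauchy's inequalities give the same for its
Taylor coefficients at $D=4$. We then multiply by the Laurent series of $1/Q$, of
which we need $\poly$ rational coefficients, each of $\poly$ length.

At the sample points $\Re(D+4r)\le0$. All basic integrals in the original
decomposition of $T$ then satisfy (\ref{conv}), and the recursion is not needed.
They also share the same rays and nodes. By (\ref{total}), it is therefore enough
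to evaluate the truncated sum with $K$ replaced by
$\mathcal NK/\prod_e(\nu_e-1)!$, using $\poly$ nodes for each variable.

Second, fix a sample point, a cone and the nodes $\tau_j$. We group the lines into
at most $V^2+q$ bundles. Each of the $q$ lines occurring in $N$ is a bundle by
itself, and the other lines are grouped by their pairs of end points. The summand
is a product of factors depending on one pair $(z_e,s_e)$ each, all bounded by
$2^{\poly}$, times
\begin{equation}
 g=\mathcal N\,(\det\Lambda)^{(1-D)/2}\,.
\end{equation}
By (\ref{wick}), $g$ depends only on the sums $c=\sum_ee^{i\chi}/\alpha_e$ over the
bundles. By (\ref{sector}), each term of such a sum has an argument in
$[-\pi/3,\pi/3]$ and a modulus between $2^{-\poly}$ and $2^{\poly}$. The estimate
(\ref{det}) applies equally to the graph with one line per bundle. It shows that
$g$ is holomorphic and bounded by $2^{\poly}$ as long as every $c$ satisfies
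\begin{equation}\label{range}
 |\arg c|\le\pi/3+\eta\,,\qquad\big|\log|c|\big|\le\poly\,.
\end{equation}

For each bundle we build a list of values of $c$ with weights, adding one line at
a time. After each addition the list is shortened, in the manner of multipole
methods \cite{FMM}. Put $\varrho=\eta/3E$. For an entry $c$, write
$\log c=y+\varrho x$ with $y\in\varrho(\mathbb Z+i\mathbb Z)$ and $|x|\le1$.
Replace the entry by the $n$ entries $\exp(y+\varrho\zeta^j)$, with its weight
multiplied by $p_j(x)$, and merge equal entries.

Even if $x$ is varied over $|x|\le2$, one step moves $\log c$ by at most
$3\varrho$. There are $E$ steps in all, and the addition of further terms does not
lead out of a convex sector. Hence (\ref{range}) holds throughout, and a shortened
list has at most $n\cdot\poly$ entries. Since $|p_j(x)|\le1$ for $|x|\le1$, the
total modulus of the weights, multiplied over all bundles, never exceeds
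$n^E2^{\poly}$. We apply (\ref{hermite}) with $R=2$ to the contribution of each
entry to the final sum. All replacements together then change that sum by at most
$n^E\,2^{\poly-n}$, where $\poly$ does not depend on $n$. A polynomial value of $n$
makes this as small as required.

Finally $g$ is summed over the product of the lists, which has $S^{O(V^2+q)}$
terms. The value of $\mathcal N$ is found by applying the exponential of the Wick
contraction operator to $N$. This operator acts on the polynomials of degree at
most $r$ in the scalar products, a space of dimension at most $(r+1)^{(q+2)^2}$.
The branch of $\log\det(e^{i\chi}\Lambda)$ is the sum of the principal logarithms
of the pivots in Gaussian elimination, which have positive real parts. All numbers
are bounded by $2^{\poly}$, all divisors are at least $2^{-\poly}$ in modulus, and
the calculation has polynomial depth. Rounding is therefore controlled by $\poly$
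working bits. The remaining sums run over $2^{O(V^2)}$ cones and $S^{O(V)}$ nodes
$\tau$. This proves (III).

For (IV) we isolate one threshold by finite differences, an idea similar to that
used for volumes in \cite{DF}. Counting the perfect matchings of a graph is
\#P-hard \cite{Valiant}. Take a graph with numbered vertices and $n\ge2$ edges.
Assign the integer $a_i=(n+1)^u+(n+1)^v$ to the $i$-th edge, with ends $u,v$, and
put $A_0=\sum_u(n+1)^u$ and $a=\max_ia_i$. The sets $Y$ of edges with
$\sum_{i\in Y}a_i=A_0$ are exactly the perfect matchings. They all have the same
size. Let $Z$ be their number.

Consider the scalar diagram in which $v_0$ and $v_1$ are joined by $n$ chains. The
$i$-th chain consists of two lines with integer masses $\mu$ and $\mu+a_i$. A set
of lines containing $j\ge1$ complete chains has $j-1$ loops and at least $2j$
lines, so the diagram is finite at $D=4$. Partial fractions give
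\begin{equation}\label{pf}
 T\,\prod_ia_i(2\mu+a_i)=\sum_Y(-1)^{|Y|}\,T_Y\,.
\end{equation}
Here $T_Y$ is the finite part of the sunset with masses $\mu+a_i$ for $i\in Y$ and
$\mu$ otherwise. Its threshold is $M_Y=n\mu+\sum_{i\in Y}a_i$. By Cutkosky's rule
\cite{Cutkosky}, with $E_i=(\vec k_i^2+m_i^2)^{1/2}$,
\begin{equation}
 \Im T_Y(W)=\frac{\pi^{2-n}}2\int\prod_i\frac{d^3k_i}{E_i}\;
 \delta^3\Big(\sum_i\vec k_i\Big)\,\delta\Big(W-\sum_iE_i\Big)\,.
\end{equation}
Let $W=M_Y+y$ with $0<y\le1$, so that $\mu\le E_i\le\mu+a+1$, and use polar
coordinates in $3n-3$ dimensions. The kinetic energy $\sum_i\vec k_i^2/(E_i+m_i)$
and its radial derivative differ from those of $\sum_i\vec k_i^2/2\mu$ by factors
$1+O(a/\mu)$. For $\mu\ge na$ this yields
\begin{equation}\label{nr}
 \Im T_Y(M_Y+y)=
 \frac{\pi^{2-n}(2\pi)^{\frac{3n-3}2}}{2\,n^{3/2}\,\Gamma(\frac{3n-3}2)}\;
 \mu^{\frac{n-3}2}\,y^{\frac{3n-5}2}\,\big(1+O(na/\mu)\big)\,.
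\end{equation}
We choose $\mu$ as a constant multiple of $2^nna$, large enough to make the
relative error less than $2^{-n-3}$.

Put $W_0=n\mu+A_0$, let $y\le1/16n$, and form the difference
\begin{equation}
 \sum_{j=0}^{2n}(-1)^j\binom{2n}{j}\,\Im T\big(W_0+(1-2j)y\big)\,.
\end{equation}
None of these points is a threshold, because the thresholds are integers. In
(\ref{pf}), the terms with $M_Y>W_0$ do not contribute. Those with $M_Y=W_0$
contribute only for $j=0$, and all with the same sign. If $M_Y\le W_0-1$, then
$w\le7\pi/6$ on the disc $|W-W_0|\le\frac12$. By (\ref{QT}), $T_Y$ is holomorphic
there and bounded by $2^{\poly}$, independently of $y$. These terms therefore
contribute at most $2^{\poly}y^{2n}$ in total.

Since $2n>(3n-5)/2$, some $y=2^{-\poly}$ makes this less than one eighth of the
leading term in (\ref{nr}). After division by the known factors, the difference is
then within $1/4$ of $\pm Z$. Thus $2n+1$ values of $T$, each to polynomially many
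bits, determine $Z$. This proves (IV).

\section{Conclusion}

We have extended the calculation of massive two-point integrals with numerators
and raised propagators, below and above threshold, from the two-loop sunset of
\cite{PT} to all topologies, with proved bounds on the error and the cost. In the
variables $\tau_j$ and $z_e$, a basic integral is a sum of Laplace transforms of
elementary functions which do not depend on the momentum. These functions are
holomorphic in sectors which do not depend on the masses. The fixed contour
(\ref{rule}), the discs of analyticity and the uniform error bound (\ref{trap})
all follow from this. The cost is polynomial for a bounded number of vertices and
of momenta in the numerator. The restriction on the vertices cannot simply be
dropped unless all problems in \#P can be solved in polynomial time.

The generality has a price. Our integrals have $E+V-1$ dimensions, and the pole
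coefficients are obtained numerically along with the finite part. For the two-loop
sunset itself, the one-dimensional formula of \cite{PT} remains the more
economical one. Above a threshold, the error in (\ref{trap}) is relative to
$\bar J$ and not to $|J|$. The thresholds themselves, where a diagram may be
infinite, are excluded. We have not optimized the constants and exponents, and the
algorithm has not been implemented.

\end{document}
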